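# The exact lopsided Fubini theorem for submodular setfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that the Choquet extension of a bounded submodular setfunction on a set-algebra is convex. He generalized this to a "lopsided" Fubini inequality for setfunctions that are uniformly continuous with respect to a probability measure. We determine the optimal inequality of this kind for every bounded submodular setfunction on a σ-algebra, with no continuity assumption. This gives a necessary and sufficient condition for Lovász's inequality. We also extend the convexity theorem to every submodular setfunction that is bounded below, on any lattice of sets. Finally, we prove the Fubini inequality for setfunctions, possibly with infinite values, that ignore null sets and are merely lower semicontinuous along monotone sequences. In particular, uniform continuity can be weakened to Baire class one, but not to Baire class two.

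## 1. Introduction

### Setting

Throughout, $\varphi$ is a setfunction with values in $(-\infty,+\infty]$, defined on a lattice of subsets of $J$ containing $\emptyset$ and $J$. We always assume that $\varphi(\emptyset)=0$, that $\varphi(J)<\infty$, and that $\varphi$ is *submodular*:
$$\varphi(X\cup Y)+\varphi(X\cap Y)\le\varphi(X)+\varphi(Y).$$
Monotonicity is not assumed. For a function $a\le f\le b$ on $J$, the *Choquet extension* is
$$\widehat\varphi(f)=a\varphi(J)+\int_a^b\varphi\{f\ge t\}\,dt,\tag{1}$$
whenever the integral exists. It does not depend on $a,b$, and $\widehat\varphi(cf+r)=c\widehat\varphi(f)+r\varphi(J)$ for $c>0$ and $r\in\mathbb R$. We write $\|\cdot\|$ for the supremum norm.

Suppose the domain is a σ-algebra $\mathcal B$. A *kernel* is a bounded $\mathcal A\otimes\mathcal B$-measurable function $F$ on $I\times J$, where $(I,\mathcal A,\lambda)$ is any probability space. A *random set* is a set $U\in\mathcal A\otimes\mathcal B$. Their sections at $x\in I$ are denoted by $F_x$ and $U_x$.

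We write $\mathsf E$ for integration over $x$, so $\mathsf EF$ is a function on $J$. The lower integral $\mathsf E_*h$ is the supremum of the integrals of the measurable minorants of $h$. We say that $\varphi$ has the *lopsided Fubini property* if
$$\widehat\varphi(\mathsf EF)\le \mathsf E_*\widehat\varphi(F_x)\quad\text{for every kernel }F.\tag{LF}$$
We call $\varphi$ *measurable* if, for every random set $U$, the function $x\mapsto\varphi(U_x)$ is measurable for the completion of $\lambda$.

### Known results

**Convexity.** For increasing $\varphi$, convexity of $\widehat\varphi$ goes back to Choquet [Ch]; see [Kö, PS] for general versions. The finite non-monotone case is in [L83]. Lovász [L25, Lemma 2.5, Theorems 2.6 and 3.1] proved the following, which we use.

> **(L)** If $\varphi$ is bounded and its domain is a set-algebra, then $\widehat\varphi$ is well defined, convex and Lipschitz on the uniform limits of measurable stepfunctions. On a σ-algebra it is given by (1).

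The bounded case also appears, in the language of convex games, in Marinacci and Montrucchio [MM]. Zhang [Zh] extends it to bounded bisubmodular functions. Chambolle, Giacomini and Lussardi [CGL] allow infinite values, for nonnegative functionals that are assumed lower semicontinuous in $L^1$.

**Fubini.** Lovász [L25, Theorem 4.1] (see also [L23]) proved (LF), with a measurable integrand, when $\varphi\ge0$ is uniformly continuous in the pseudometric $\pi(X\triangle Y)$ of a probability measure $\pi$. He also showed that (LF) can fail without this hypothesis.

For increasing $\varphi$ that ignore $\pi$-null sets and are continuous from below, (LF) follows from Delbaen's representation by countably additive measures [De]. For $\varphi(X)=\mathbf 1[X\notin\mathcal I]$, where $\mathcal I$ is a universally measurable ideal on $\mathbb N$, (LF) is Fatou's lemma along $\mathcal I$, and Solecki [So] characterized when it holds. I know of no earlier characterization for general submodular setfunctions.

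### New results

For a random set $U$ and $X\in\mathcal B$, put
$$d(U,X)=\sup_{y\in J}\lambda\{x: y\in U_x\triangle X\}.$$
Thus $d(U,X)\le\delta$ means that $U$ misclassifies each point with probability at most $\delta$. Define
$$\varphi^\circ(X)=\sup_{\delta>0}\ \inf_{d(U,X)\le\delta}\ \sup_x\varphi(U_x),$$
where $U$ ranges over random sets on all probability spaces. Clearly $\inf\varphi\le\varphi^\circ\le\varphi$.

**Theorem A (exact lopsided Fubini theorem).** *Let $\varphi$ be bounded and submodular on a σ-algebra.*

1. *The setfunction $\varphi^\circ$ is submodular.*
2. *For every kernel $0\le F\le1$, with $g=\mathsf EF$,*
$$\int_0^1\varphi^\circ\{g\ge t\}\,dt\le\mathsf E_*\widehat\varphi(F_x).\tag{2}$$
3. *For every measurable $g$ with $0<\inf g\le\sup g<1$, the left side of (2) is the infimum of the right side over all kernels $0\le F\le 1$ with $\mathsf EF=g$.*
4. *The worst failure of (LF) is*
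$$\sup_{0\le F\le1}\bigl(\widehat\varphi(\mathsf EF)-\mathsf E_*\widehat\varphi(F_x)\bigr)=\sup_X\bigl(\varphi(X)-\varphi^\circ(X)\bigr).$$

*In particular, (LF) is equivalent to the following condition.*

> **(S)** *For every $X\in\mathcal B$ and $\varepsilon>0$ there is $\delta>0$ such that every random set with $d(U,X)\le\delta$ has at least one section with $\varphi(U_x)>\varphi(X)-\varepsilon$.*

For real-valued $\varphi$, boundedness is no restriction here. It is equivalent to the existence and finiteness of all the integrals (1), by Proposition 5.

Next we drop boundedness and closure under complements. Formula (1) can then fail to be convex (Example 4), but a modification of it works. Extend $\varphi$ by $+\infty$ to all subsets of $J$; this preserves submodularity. Put
$$\varphi[A,B]=\inf_{A\subseteq Y\subseteq B}\varphi(Y),\qquad
\varphi_f(t)=\sup_{\eta>0}\varphi\bigl[\{f\ge t+\eta\},\{f\ge t-\eta\}\bigr],$$
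$$\widetilde\varphi(f)=a\varphi(J)+\int_a^b\varphi_f(t)\,dt\qquad(a\le f\le b).$$

**Theorem B (convexity without boundedness).** *Let $\varphi$ be submodular on a lattice of sets. It extends to a convex, lower semicontinuous functional $\ell^\infty(J)\to(-\infty,\infty]$ if and only if it is bounded below. In that case $\widetilde\varphi$ is such an extension, and*
$$\widetilde\varphi(f)=\sup\Bigl\{\int f\,d\mu:\ \mu\le\varphi,\ \mu(J)=\varphi(J)\Bigr\},\tag{3}$$
*where $\mu$ ranges over bounded finitely additive signed measures on $2^J$. In the setting of (L), $\widetilde\varphi=\widehat\varphi$.*

Call a setfunction on a σ-algebra *chain-semicontinuous* if $\varphi(X)\le\liminf\varphi(X_n)$ whenever $X_n\uparrow X$ or $X_n\downarrow X$.

**Theorem C (Fubini with infinite values).** *Let $\varphi$ be submodular and chain-semicontinuous on a σ-algebra.*

1. *$\varphi$ is bounded below. For every bounded measurable $f$, the integral (1) exists and $\widehat\varphi(f)=\widetilde\varphi(f)$. In particular, $\widehat\varphi$ is convex.*
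2. *If uniformly bounded measurable functions $f_n$ converge pointwise to $f$, then $\widehat\varphi(f)\le\liminf\widehat\varphi(f_n)$.*
3. *Suppose $\pi$ is a probability measure such that $\varphi(X)=\varphi(Y)$ whenever $\pi(X\triangle Y)=0$. Then $x\mapsto\widehat\varphi(F_x)$ is $\mathcal A$-measurable for every kernel, (LF) holds, and*
$$\widehat\varphi(f)=\sup\Bigl\{\int fh\,d\pi:\ h\in L^1(\pi),\ \int_Xh\,d\pi\le\varphi(X)\ \ \forall X,\ \int_Jh\,d\pi=\varphi(J)\Bigr\}.\tag{4}$$
4. *Suppose instead that $\varphi$ is measurable. Then (LF) is equivalent to the following condition.*

> **(N)** *If $A\subseteq B$ are in $\mathcal B$, and a random set $U$ contains each point of $A$ with probability $1$ and each point outside $B$ with probability $0$, then $\mathsf E\varphi(U_x)\ge\varphi[A,B]$.*

Part 3 contains Lovász's Fubini theorem. So does the following consequence.

**Corollary D.** *Let $\varphi$ be real-valued and submodular on a probability space $(J,\mathcal B,\pi)$. Suppose $\varphi$ is of Baire class one, that is, the setwise limit of a sequence of real setfunctions continuous in the pseudometric $\pi(X\triangle Y)$. Then the conclusions of Theorem C(1)–(3) hold. For Baire class two, (LF) can fail.*

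## 2. Proof of Theorem A

We use two elementary constructions.

**Lower envelopes.** A bounded function $h:I\to\mathbb R$ has a bounded measurable minorant $h_*$ with $\mathsf Eh_*=\mathsf E_*h$. For every $\varepsilon>0$, the set $\{h\le h_*+\varepsilon\}$ has outer measure $1$, since otherwise $h_*$ could be increased on a set of positive measure. Note also that $\mathsf E_*$ is superadditive.

**Conditioning.** Let $S\subseteq I$ have outer measure $p>0$ and measurable hull $H$. Then $\lambda_S(A\cap S)=\lambda(A\cap H)/p$ defines a probability measure on the trace σ-algebra of $S$. Kernels and random sets restrict to $S$, and $d(U,X)$ increases by a factor of at most $1/p$. If $p=1$, integrals of measurable functions do not change.

**Lemma 1.** *If $d(U^n,X)\to0$, then $\varphi^\circ(X)\le\liminf_n\mathsf E_*\varphi(U^n_x)$.*

*Proof.* Let $M=\inf\varphi$, and take $c>c'>\liminf_n\mathsf E_*\varphi(U^n_x)$. Passing to a subsequence, assume that $\mathsf E_*\varphi(U^n_x)\le c'$ for all $n$.

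Let $S_n=\{x:\varphi(U^n_x)\le c\}$ have outer measure $p_n$. The function equal to $M$ on a measurable hull of $S_n$, and to $c$ elsewhere, is a measurable minorant of $\varphi(U_x^n)$. Hence $p_nM+(1-p_n)c\le c'$, and so
$$p_n\ge\frac{c-c'}{c-M}>0.$$
Conditioning $U^n$ on $S_n$ gives random sets whose distance from $X$ tends to $0$ and all of whose sections have value at most $c$. Thus $\varphi^\circ(X)\le c$. ∎

**Part 1.** Given $X,Y$, choose $U^n$ with $d(U^n,X)\le1/n$ and $\varphi(U^n_x)\le\varphi^\circ(X)+1/n$ for all $x$. Choose $V^n$ likewise for $Y$, and put both on the product of their probability spaces. Then
$$d(U^n\cup V^n,X\cup Y)\le 2/n,\qquad d(U^n\cap V^n,X\cap Y)\le2/n.$$
Submodularity of $\varphi$ and superadditivity of $\mathsf E_*$ give
$$\mathsf E_*\varphi(U^n_x\cup V^n_x)+\mathsf E_*\varphi(U^n_x\cap V^n_x)\le\varphi^\circ(X)+\varphi^\circ(Y)+2/n.$$
Now apply Lemma 1 to both terms.

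For measurable $0\le g\le1$, write
$$L(g)=\int_0^1\varphi^\circ\{g\ge t\}\,dt.$$
By Part 1 and (L), applied to $\varphi^\circ-\varphi^\circ(\emptyset)$, the functional $L$ is well defined and Lipschitz. Let $K$ be a common Lipschitz constant for $L$ and $\widehat\varphi$.

**Part 2.** As in [L25], we average independent copies of $F$. The point is that the weak law of large numbers is uniform in $y$.

Let $h(x)=\widehat\varphi(F_x)$ and fix an integer $m\ge2$. After conditioning on $\{h\le h_*+1/m\}$, we may assume that $h\le h_*+1/m$ everywhere. This changes neither $g$ nor $\mathsf Eh_*$.

First we round the mean. Put
$$g'=\frac{\lceil(m-1)g\rceil}{m},\qquad r=g'-\Bigl(1-\frac1m\Bigr)g,\qquad F'=\Bigl(1-\frac1m\Bigr)F+r.$$
Since $0\le r<1/m$, we have
$$0\le F'\le1,\qquad \mathsf EF'=g',\qquad \|F'-F\|\le1/m,\qquad\|g'-g\|\le1/m.$$

Over $(I^n,\lambda^n)$, define a kernel and random sets by
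$$f^n_{\mathbf x}=\frac1n\sum_{i=1}^nF'_{x_i},\qquad V^{n,j}=\Bigl\{f^n\ge\frac{j-1/2}{m}\Bigr\}\quad(1\le j\le m).$$
For each $y$, the variable $f^n_{\mathbf x}(y)$ has mean $g'(y)\in\frac1m\mathbb Z$ and variance at most $1/(4n)$. Chebyshev's inequality gives
$$d\bigl(V^{n,j},\{g'\ge j/m\}\bigr)\le m^2/n.\tag{5}$$

The sets $V^{n,j}_{\mathbf x}$, $1\le j\le m$, form a chain, and the average of their indicators is within $1/m$ of $f^n_{\mathbf x}$. By the Lipschitz property and convexity,
$$\frac1m\sum_{j=1}^m\varphi(V^{n,j}_{\mathbf x})\le\widehat\varphi(f^n_{\mathbf x})+\frac Km\le\frac1n\sum_{i=1}^nh_*(x_i)+\frac{2K+1}m.$$
Take lower integrals and let $n\to\infty$. By (5) and Lemma 1,
$$L(g')=\frac1m\sum_{j=1}^m\varphi^\circ\{g'\ge j/m\}\le\mathsf Eh_*+\frac{2K+1}m.$$
For the original kernel this gives $L(g)\le\mathsf E_*h+(3K+1)/m$. Let $m\to\infty$.

**Part 3.** Suppose $\varepsilon\le g\le1-\varepsilon$ with $\varepsilon>0$, and let $m>2/\varepsilon$. For $1\le j\le m$, choose $U^j$ with
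$$d(U^j,\{g\ge j/m\})\le1/m,\qquad\sup_x\varphi(U^j_x)\le\varphi^\circ\{g\ge j/m\}+1/m.$$
On the product of their probability spaces, let $G=\frac1m\sum_j\mathbf 1_{U^j}$. Then $\|\mathsf EG-g\|\le2/m$. By convexity, for every $x$,
$$\widehat\varphi(G_x)\le L(\lfloor mg\rfloor/m)+1/m\le L(g)+(K+1)/m.$$

It remains to correct the mean. Put
$$\theta=\frac2{m\varepsilon},\qquad w=g+\frac{1-\theta}\theta(g-\mathsf EG),\qquad F=(1-\theta)G+\theta w.$$
Since $\|w-g\|\le\varepsilon$, we have $0\le w\le1$. Hence $0\le F\le1$, $\mathsf EF=g$ and $\|F-G\|\le\theta$. It follows that
$$\sup_x\widehat\varphi(F_x)\le L(g)+(K+1)/m+K\theta.$$
The right side tends to $L(g)$ as $m\to\infty$.

**Part 4.** By (2),
$$\widehat\varphi(g)-\mathsf E_*\widehat\varphi(F_x)\le\int_0^1(\varphi-\varphi^\circ)\{g\ge t\}\,dt\le\sup(\varphi-\varphi^\circ).$$
Conversely, given $X$ and $\delta>0$, choose $U$ with $d(U,X)\le\delta$ and $\sup_x\varphi(U_x)\le\varphi^\circ(X)+\delta$. For $F=\mathbf 1_U$ we have $\|\mathsf EF-\mathbf 1_X\|\le\delta$, so
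$$\widehat\varphi(\mathsf EF)-\mathsf E_*\widehat\varphi(F_x)\ge\varphi(X)-\varphi^\circ(X)-(K+1)\delta.$$
This proves the identity.

Finally, (S) is a restatement of $\varphi^\circ=\varphi$, and every kernel can be rescaled to take values in $[0,1]$. Hence (LF) is equivalent to (S). ∎

Lovász's inequality follows at once. For any probability measure $\pi$ we have $\mathsf E\pi(U_x\triangle X)\le d(U,X)$, so some section satisfies $\pi(U_x\triangle X)\le d(U,X)$. Thus even lower semicontinuity with respect to $\pi$ implies (S).

The criterion also has consequences that involve no reference measure.

**Corollary 2.**

(a) *Let $\varphi$ be bounded and satisfy (LF). Let $H:\mathbb R\to\mathbb R$ be nondecreasing and left-continuous, with $H(0)=0$. If $H\circ\varphi$ is submodular, then it satisfies (LF).*

(b) *Let $\mu\ge0$ be a finite, finitely additive measure on $\mathcal B$. Fubini's theorem holds for $\mu$ and all kernels, including $\lambda$-measurability of $x\mapsto\int F_x\,d\mu$, if and only if the following holds. For every $\varepsilon>0$ there is $\delta>0$ such that every random set with $d(U,\emptyset)\le\delta$ has a section with $\mu(U_x)<\varepsilon$.*

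*Proof.* (a) Given $X$ and $\varepsilon$, choose $\varepsilon'>0$ with $H(\varphi(X)-\varepsilon')>H(\varphi(X))-\varepsilon$. Then apply (S) for $\varphi$ with $\varepsilon'$.

(b) The condition is (S) for $-\mu$ at $X=\emptyset$, so it is necessary. Conversely, it implies (S) for both $\mu$ and $-\mu$, because $|\mu(U_x)-\mu(X)|\le\mu(U_x\triangle X)$. With $h(x)=\int F_x\,d\mu$, Theorem A gives
$$-\mathsf E_*(-h)\le\int\mathsf EF\,d\mu\le\mathsf E_*h.$$
So the upper and lower integrals of $h$ both equal the middle term. ∎

## 3. Proof of Theorem B

We need the standard uncrossing lemma (compare [L83, L25]), with infinite values allowed.

**Lemma 3.** *If $a_1,\dots,a_n>0$, then $\widehat\varphi(\sum a_i\mathbf 1_{Y_i})\le\sum a_i\varphi(Y_i)$, with equality when the $Y_i$ form a chain. Consequently $\widehat\varphi$ is subadditive on stepfunctions.*

*Proof.* The case of a chain follows from (1). In general we may assume that all $\varphi(Y_i)$ are finite. Then $\varphi$ is finite on the finite lattice that the $Y_i$ generate.

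Consider the nonnegative weights $(w_Y)$ on this lattice such that
$$\sum w_Y=\sum a_i,\qquad\sum w_Y\mathbf 1_Y=\sum a_i\mathbf 1_{Y_i},\qquad\sum w_Y\varphi(Y)\le\sum a_i\varphi(Y_i).$$
They form a nonempty compact set. Choose weights maximizing $\sum w_Y|Y|^2$, where $|Y|$ counts atoms of the algebra generated by the $Y_i$.

If two incomparable sets had positive weight, moving a little weight from them to their union and intersection would preserve the constraints and increase this sum. So the support is a chain, which proves the inequality. For subadditivity, shift two stepfunctions to be nonnegative and write each as a positive combination of the indicators of its level sets. ∎

A proper, lower semicontinuous convex functional has a continuous affine minorant, so it is bounded below on indicators. This proves necessity in Theorem B. Now assume that $\varphi$ is bounded below.

**Step 1: lower semicontinuity.** If $\|f'-f\|+|t'-t|\le\eta/2$, then
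$$\{f\ge t+\eta\}\subseteq\{f'\ge t'+\eta/2\}\subseteq\{f'\ge t'-\eta/2\}\subseteq\{f\ge t-\eta\}.$$
Hence $\varphi_{f'}(t')\ge\varphi[\{f\ge t+\eta\},\{f\ge t-\eta\}]$. So $(f,t)\mapsto\varphi_f(t)$ is lower semicontinuous. It is also bounded below. Therefore the integral defining $\widetilde\varphi$ exists, and $\widetilde\varphi$ is lower semicontinuous by Fatou's lemma.

If $t$ is outside the closure of the range of $f$, then $\varphi_f(t)=\varphi\{f\ge t\}$. Thus $\widetilde\varphi$ does not depend on $a,b$, and it agrees with $\widehat\varphi$ on stepfunctions. A change of variables gives $\widetilde\varphi(cf+r)=c\widetilde\varphi(f)+r\varphi(J)$ for $c>0$.

**Step 2: approximation.** We claim that if $\widetilde\varphi(f)<\infty$, then there are stepfunctions $s_n$, with level sets in the original lattice, such that
$$\|s_n-f\|\to0,\qquad\limsup\widehat\varphi(s_n)\le\widetilde\varphi(f).\tag{6}$$
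The construction is a variant of the Riemann-sum argument in [CGL].

We may assume that $0\le f\le1$. For $1\le j\le n$, choose $t_j\in[(j-1)/n,j/n]$ at which $\varphi_f$ is at most its average over that interval. Then choose $Y_j$ with
$$\{f\ge t_j+1/n\}\subseteq Y_j\subseteq\{f\ge t_j-1/n\},\qquad\varphi(Y_j)\le\varphi_f(t_j)+1/n.$$
Since $\varphi(Y_j)<\infty$, the set $Y_j$ lies in the original lattice. Also
$$\{f\ge(j+1)/n\}\subseteq Y_j\subseteq\{f\ge(j-2)/n\}.$$
So $s_n=\frac1n\sum_j\mathbf 1_{Y_j}$ satisfies $\|s_n-f\|\le2/n$. By Lemma 3, $\widehat\varphi(s_n)\le\widetilde\varphi(f)+1/n$. This proves (6).

**Step 3: conclusions.** Suppose $\widetilde\varphi(f)$ and $\widetilde\varphi(g)$ are finite, and choose $s_n\to f$ and $s_n'\to g$ as in (6). By Step 1 and Lemma 3,
$$\widetilde\varphi(f+g)\le\liminf\widehat\varphi(s_n+s'_n)\le\widetilde\varphi(f)+\widetilde\varphi(g).$$
So $\widetilde\varphi$ is sublinear and lower semicontinuous. By Hahn–Banach, it is the supremum of its continuous linear minorants.

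Testing such a minorant on indicators and on the constant $-1$ shows that it is one of the measures in (3). Conversely, each measure in (3) is a minorant on stepfunctions by (1), and hence everywhere by (6). This proves (3).

In the setting of (L), $\widehat\varphi$ is continuous and $f$ is a uniform limit of measurable stepfunctions. Step 1 gives $\widetilde\varphi(f)\le\widehat\varphi(f)$, and (6) gives the reverse inequality. ∎

**Lemma 4.** *If $\varphi$ is not bounded below, then there is a monotone sequence of sets $C_n$ with $\varphi(C_n)\to-\infty$.*

*Proof.* Let $A\subseteq C\subseteq B$ and $\varphi(C)<\infty$. Submodularity gives
$$\varphi[A,B]\ge\varphi[A,C]+\varphi[C,B]-\varphi(C).$$
So if $\varphi[A,B]=-\infty$, then $\varphi[A,C]$ or $\varphi[C,B]$ equals $-\infty$.

Start with the interval $[\emptyset,J]$. At step $n$, choose $C_n$ in the current interval with $\varphi(C_n)<-n$, and replace one endpoint by $C_n$ so that the infimum remains $-\infty$. The sets used as lower endpoints increase, and those used as upper endpoints decrease. One of these two subsequences is infinite. ∎

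**Proposition 5.** *For a real-valued submodular $\varphi$ on a σ-algebra, the following are equivalent:*

(i) *$\varphi$ is bounded;*

(ii) *the integrand in (1) is integrable for every bounded measurable $f$;*

(iii) *$\varphi$ is bounded below.*

*Proof.* That (i) implies (ii) is part of (L).

If (iii) fails, Lemma 4 gives a monotone sequence with $\varphi(C_n)<-2^n$. For $f=\sum_{n\ge1}2^{-n}\mathbf 1_{C_n}$, we have $\{f\ge t\}=C_n$ on an interval of length $2^{-n}$, and these intervals are disjoint. So (ii) fails.

Assume (iii). Every $\mu$ in (3) satisfies
$$\varphi(J)-\varphi(J\setminus X)\le\mu(X)\le\varphi(X)\qquad(X\in\mathcal B).$$
By Nikodym's boundedness theorem [DU, Section I.3], a setwise bounded family of bounded finitely additive measures on a σ-algebra is uniformly bounded. Now (3), applied to indicators, gives (i). ∎

## 4. Proofs of Theorem C and Corollary D

A chain-semicontinuous $\varphi$ is bounded below, by Lemma 4. The main step is that submodularity extends semicontinuity from monotone sequences to all sequences.

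Semicontinuity along chains was used by Milgrom and Roberts [MR] to obtain maximizers of supermodular functions. The telescoping estimate below is modelled on the classical one for strongly subadditive capacities [Ch]. Infima over tail lattices take the place of monotonicity.

**Lemma 6.** *Let $\varphi$ be submodular and chain-semicontinuous. For every sequence $X_n\in\mathcal B$ there is $Z\in\mathcal B$ with*
$$\liminf X_n\subseteq Z\subseteq\limsup X_n,\qquad\varphi(Z)\le\liminf\varphi(X_n).$$

*Proof.* We may assume that $\liminf\varphi(X_n)<\infty$. Let $\mathcal L_n$ be the closure of $\{X_i:i\ge n\}$ under pairwise unions and intersections, and let $m_n=\inf_{\mathcal L_n}\varphi$. These numbers are finite and increase to a limit $m\le\liminf\varphi(X_n)$.

Choose $n_1<n_2<\cdots$ and $Y_k\in\mathcal L_{n_k}$ with
$$m_{n_k}\ge m-2^{-k},\qquad\varphi(Y_k)\le m+2^{-k}.$$
Put $W_{k,l}=Y_k\cup\dots\cup Y_l$. For $k<l$ we have $Y_k\cap W_{k+1,l}\in\mathcal L_{n_k}$, so
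$$\varphi(W_{k,l})\le\varphi(W_{k+1,l})+\varphi(Y_k)-m_{n_k}\le\varphi(W_{k+1,l})+2^{1-k}.$$
Downward induction on $k$ gives $\varphi(W_{k,l})\le m+2^{2-k}$.

Let first $l\to\infty$ and then $k\to\infty$. Both limits are monotone, so $Z=\limsup Y_k$ satisfies $\varphi(Z)\le m$. The required inclusions follow from
$$\bigcap_{i\ge n_k}X_i\subseteq Y_k\subseteq\bigcup_{i\ge n_k}X_i.\qquad∎$$

**Part 1.** For a bounded measurable $f$, put
$$w_f(t)=\varphi[\{f>t\},\{f\ge t\}].$$
Clearly $\varphi_f\le w_f$. If $\varphi_f(t)<\infty$, choose $X_n$ between $\{f\ge t+1/n\}$ and $\{f\ge t-1/n\}$ with $\varphi(X_n)\le\varphi_f(t)+1/n$. Lemma 6 then gives $w_f(t)\le\varphi_f(t)$. Thus $w_f=\varphi_f$.

If $s_n$ increases strictly to $t$ and $\{f>s_n\}\subseteq Y_n\subseteq\{f\ge s_n\}$, then $Y_n\downarrow\{f\ge t\}$. Chain-semicontinuity therefore gives
$$w_f(t)\le\varphi\{f\ge t\}\le\liminf_{s\uparrow t}w_f(s).$$

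The two outer terms differ for only countably many $t$. Indeed, if they differ, then for some rational $q$ the point $t$ belongs to $\{w_f<q\}$ and is isolated from the left in that set. A subset of $\mathbb R$ has only countably many such points.

Hence $\varphi\{f\ge t\}=w_f(t)=\varphi_f(t)$ outside a countable set. So (1) exists and equals $\widetilde\varphi(f)$, and Theorem B gives convexity.

**Part 2.** For every $t$,
$$\{f>t\}\subseteq\liminf\{f_n\ge t\}\subseteq\limsup\{f_n\ge t\}\subseteq\{f\ge t\}.$$
Lemma 6 gives $w_f(t)\le\liminf\varphi\{f_n\ge t\}$. Integrate and apply Fatou's lemma.

**Part 3.** With Part 2 available, we can follow the duality argument of [De]. The functional $\widehat\varphi$ is well defined on $L^\infty(\pi)$. Consider the convex sets
$$D_{r,c}=\{f\in L^\infty(\pi):\|f\|_\infty\le r,\ \widehat\varphi(f)\le c\}.$$
They are closed in $L^1(\pi)$: pass to an almost everywhere convergent subsequence, modify it on a null set, and use Part 2. So they are weakly closed in $L^1$, and hence weak\* closed in $L^\infty$.

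By the Krein–Šmulian theorem, $\widehat\varphi$ is weak\* lower semicontinuous. Being sublinear, it is the supremum of its linear minorants from $L^1(\pi)$. By (1), these are exactly the functions $h$ in (4). This proves (4).

A kernel $F$ is $\mathcal A\otimes\mathcal B_0$-measurable for some countably generated $\mathcal B_0\subseteq\mathcal B$. Thus $x\mapsto F_x$ takes values in a separable subspace of $L^1(\pi)$. Its distance from any fixed function is $\mathcal A$-measurable by Tonelli's theorem, so it is a measurable map into $L^1(\pi)$. Taking preimages of the sets $D_{r,c}$, with $r=\|F\|$, shows that $\widehat\varphi(F_x)$ is $\mathcal A$-measurable.

For each $h$ in (4), the ordinary Fubini theorem gives
$$\int(\mathsf EF)h\,d\pi=\mathsf E\int F_xh\,d\pi\le\mathsf E\widehat\varphi(F_x).$$
Taking the supremum over $h$ proves (LF).

**Part 4.** Suppose (LF) holds, and let $U$ be as in (N). For $0<t\le1$, the set $\{\mathsf E\mathbf 1_U\ge t\}$ lies between $A$ and $B$. Hence
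$$\varphi[A,B]\le\widehat\varphi(\mathsf E\mathbf 1_U)\le\mathsf E\varphi(U_x).$$

Conversely, assume (N). Let $0\le F\le1$ be a kernel and $g=\mathsf EF$. The set $\{(x,t,y):F(x,y)\ge t\}$ is a random set over $I\times[0,1]$. So $\varphi\{F_x\ge t\}$ is measurable in $(x,t)$ for the completed product measure. It is bounded below, so Tonelli's theorem applies. In particular, $\widehat\varphi(F_x)$ is $\lambda$-measurable.

On the σ-algebra $\mathcal A^{\otimes\mathbb N}\otimes\mathcal B$, define
$$\Phi(W)=\int\varphi(W_{\mathbf x})\,d\lambda^{\mathbb N}(\mathbf x).$$
This setfunction is submodular, and it is chain-semicontinuous by Fatou's lemma. Let $f^n_{\mathbf x}=\frac1n\sum_{i=1}^nF_{x_i}$. Tonelli's theorem and convexity give
$$\int_0^1\Phi\{f^n\ge t\}\,dt=\mathsf E\widehat\varphi(f^n_{\mathbf x})\le\mathsf E\widehat\varphi(F_x).\tag{7}$$

Fix $t$, and apply Lemma 6 to $\Phi$ and the sets $\{f^n\ge t\}$. We obtain a random set $Z$ over $I^{\mathbb N}$. By the strong law of large numbers, $Z$ contains each point of $\{g>t\}$ with probability $1$, and each point of $\{g<t\}$ with probability $0$. By (N),
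$$w_g(t)\le\Phi(Z)\le\liminf_n\Phi\{f^n\ge t\}.$$
Integrating and using Fatou's lemma and (7), we get $\widehat\varphi(g)\le\mathsf E\widehat\varphi(F_x)$. ∎

**Proof of Corollary D.** The approximating setfunctions ignore $\pi$-null sets, and hence so does $\varphi$. It remains to prove chain-semicontinuity.

Let $X_n\uparrow X$, with $X_0=\emptyset$. For a set $S$ of positive integers, put
$$D_S=\bigcup_{n\in S}(X_n\setminus X_{n-1}).$$
The map $S\mapsto D_S$ is continuous from the Cantor space to the pseudometric of $\pi$. So $S\mapsto\varphi(D_S)$ is a pointwise limit of continuous functions. By Baire's theorem it has a point of continuity $S$.

Put $Y_n=D_S\cap X_n$ and $Y_n'=Y_n\cup(X\setminus X_n)$. Both are of the form $D_T$, with $T$ agreeing with $S$ on $\{1,\dots,n\}$. Hence $\varphi(Y'_n)-\varphi(Y_n)\to0$. Submodularity, applied to $X_n$ and $Y'_n$, gives
$$\varphi(X)\le\varphi(X_n)+\varphi(Y'_n)-\varphi(Y_n).$$
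Thus $\varphi(X)\le\liminf\varphi(X_n)$. For decreasing sequences, apply the same argument to $X\mapsto\varphi(J\setminus X)-\varphi(J)$.

The failure for Baire class two is Example 1 below. ∎

## 5. Sharpness

For any proper ideal $\mathcal I$, the setfunction $\mathbf 1[X\notin\mathcal I]$ is increasing and submodular.

**Example 1: Baire class two, or semicontinuity in one direction, is not enough.** We use the kernel of [L25, Example 4.2]. Let $J=\{(i,j)\in\mathbb N^2:i<j\}$, and let $\pi$ give every point positive mass. For a sequence $x$ of independent fair bits, put
$$U_x=\{(i,j)\in J:x_i=1,\ x_j=0\}.$$
Let $\mathcal I$ be the ideal generated by the sets $U_x$. It is proper, because for any finitely many sequences there are $i<j$ such that $x_i=x_j$ in each of them.

Put $\varphi(X)=\mathbf 1[X\notin\mathcal I]$. Then $\varphi(U_x)=0$ for all $x$, while $\widehat\varphi(\mathsf E\mathbf 1_U)=1/4$. So (LF) fails.

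For each $k$, the sets that can be covered by $k$ of the $U_x$ form a compact subset of $2^J$. Hence $\mathcal I$ is $F_\sigma$, and $\varphi$ is of Baire class two.

Being increasing, $\varphi$ is lower semicontinuous along decreasing sequences. The setfunction $\varphi(J\setminus X)-1$ is lower semicontinuous along increasing sequences, and it fails (LF) for the kernel $1-\mathbf 1_U$. So Theorem C(3) needs both directions.

**Example 2: condition (N) is not automatic.** On the Borel sets of $J=\mathbb R/\mathbb Z$, let $\varphi(X)=1$ if $X$ is nonmeagre, and $\varphi(X)=0$ otherwise. This setfunction is chain-semicontinuous, and it is measurable by the Montgomery–Novikov theorem [Ke, 16.1].

Let $M$ be a meagre Borel set of full Lebesgue measure, and put $U_x=x+M$ with $x$ uniform. Then $d(U,J)=0$, but $\varphi(U_x)=0<\varphi(J)$ for all $x$. This is the classical incompatibility of measure and category; see [RZ] for Fubini properties of σ-ideals.

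**Example 3: Theorem A reaches beyond semicontinuous setfunctions.** On $2^{\mathbb N}$, let $\varphi(X)=1$ if $X$ and its complement are both infinite, and $\varphi(X)=0$ otherwise. Then $\widehat\varphi(f)=\limsup f-\liminf f$. So $\varphi$ is submodular, and (LF) holds by Fatou's lemma.

Thus (S) holds, although $\varphi$ is not chain-semicontinuous. Moreover, the only countably additive signed measure with $\mu\le\varphi$ and $\mu(\mathbb N)=0$ is $\mu=0$.

**Example 4: formula (1) must be modified in Theorem B.** Let $J=(0,1)^2$, with coordinates $u,v$. Take the algebra generated by the sets $\{u\ge t\}$, $\{v\ge t\}$ and $\{u+v\ge t\}$. With $e=(1,1)$, define
$$j_X(p)=\lim_{\varepsilon\downarrow0}\bigl|\mathbf 1_X(p+\varepsilon e)-\mathbf 1_X(p-\varepsilon e)\bigr|,\qquad
\varphi(X)=\sum_{t}\int_{\{u+v=t\}}j_X\,d\ell,$$
where $\ell$ is length. Only finitely many terms are nonzero.

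The setfunction $\varphi$ is finite and nonnegative. It is submodular because each function $X\mapsto|\mathbf 1_X(p)-\mathbf 1_X(q)|$ is. However,
$$\widehat\varphi(u)=\widehat\varphi(v)=0,\qquad\widehat\varphi(u+v)=\sqrt2.$$

On the lattice generated by the same level sets we have $\varphi\le\sqrt2$, since each indicator jumps at most once along each line parallel to $e$. So with formula (1), neither boundedness nor closure under complements can be dropped from the convexity theorem.

## References

[CGL] A. Chambolle, A. Giacomini, L. Lussardi, *Continuous limits of discrete perimeters*, ESAIM Math. Model. Numer. Anal. 44 (2010); arXiv:0902.2313.

[Ch] G. Choquet, *Theory of capacities*, Ann. Inst. Fourier 5 (1954), 131–295.

[De] F. Delbaen, *Coherent risk measures on general probability spaces*, in: Advances in Finance and Stochastics, Springer, 2002, 1–37.

[DU] J. Diestel, J. J. Uhl, *Vector Measures*, Amer. Math. Soc., 1977.

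[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Kö] H. König, *The (sub/super)additivity assertion of Choquet*, Studia Math. 157 (2003), 171–197.

[L83] L. Lovász, *Submodular functions and convexity*, in: Mathematical Programming: The State of the Art, Springer, 1983, 235–257.

[L23] L. Lovász, *Submodular setfunctions on sigma-algebras, version 2*, arXiv:2302.04704.

[L25] L. Lovász, *Choquet extension of non-monotone submodular setfunctions*, arXiv:2504.18873.

[MM] M. Marinacci, L. Montrucchio, *Introduction to the mathematics of ambiguity*, in: Uncertainty in Economic Theory (I. Gilboa, ed.), Routledge, 2004.

[MR] P. Milgrom, J. Roberts, *Rationalizability, learning, and equilibrium in games with strategic complementarities*, Econometrica 58 (1990), 1255–1277.

[PS] A. C. Ponce, D. Spector, *Some remarks on capacitary integrals and measure theory*, arXiv:2302.11847.

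[RZ] I. Recław, P. Zakrzewski, *Fubini properties of ideals*, Real Anal. Exchange 25 (1999/2000).

[So] S. Solecki, *Filters and sequences*, Fund. Math. 163 (2000), 215–228.

[Zh] D. Zhang, *Choquet-type extensions of set-pair functions, and applications in graph limits, hypergraphs, and metric measure spaces*, arXiv:2608.09606.
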